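\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\def\N{\mathbb N}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the fast Khintchine spectrum]
{A short proof of the formula for the fast Khintchine spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1(x),a_2(x),\dots$ be the partial quotients of an irrational
$x\in[0,1)$, and let $\psi:\N\to\N$ grow faster than linearly. Fan, Liao,
Wang and Wu found the Hausdorff dimension of the set of $x$ for which
$\log a_1(x)+\cdots+\log a_n(x)$ is asymptotic to $\psi(n)$. We give a short,
self-contained proof of their theorem in full generality. The lower bound
comes from an explicit H\"older map onto an interval, and the upper bound
from a geometric series. No measure is constructed and no dimension formula
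is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Write $T(x)=1/x-\lfloor 1/x\rfloor$ for the Gauss transformation, acting on
the irrational numbers of $[0,1)$. The partial quotients
$a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$ give the continued fraction expansion
$$
x=[a_1(x),a_2(x),\dots]=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\ddots}}\ ,
$$
and every sequence of positive integers arises from exactly one such $x$.

For $\psi:\N\to\N$, consider
$$
E(\psi)=\Big\{x\in[0,1)\setminus\mathbb Q:\
\lim_{n\to\infty}\frac{1}{\psi(n)}\sum_{j=1}^n\log a_j(x)=1\Big\}.
$$
When $\psi(n)/n\to\infty$, the Hausdorff dimension of this set is called the
fast Khintchine spectrum. Fan, Liao, Wang and Wu computed it first under
regularity assumptions on $\psi$ \cite{FLWW09}, and then in general
\cite{FLWW13}. The variants with upper and lower limits were treated by Liao
and Rams \cite{LR} and by Fang, Shang and Wu \cite{FSW}. Fang, Moreira, Wang
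and Zhang \cite{FMWZ} extended these results to Markov--R\'enyi maps.

This note gives a simpler proof of the general theorem. Call two positive
functions on $\N$ \emph{equivalent} if their ratio tends to $1$.

\begin{thm}[{\cite[Theorem 1.1]{FLWW13}}]\label{main}
Suppose that $\psi:\N\to\N$ satisfies $\psi(n)/n\to\infty$. The set $E(\psi)$
is nonempty exactly when $\psi$ is equivalent to an increasing function, and
in that case
$$
\dim_H E(\psi)=\frac1{1+b},\qquad\text{where}\quad
b=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)}\in[1,\infty].
$$
\end{thm}

Here $1/\infty=0$, and ``increasing'' may be read in either the weak or the
strict sense.

\begin{rem}
The lower bound in \cite{FLWW13} rests on a dimension formula for the Cantor
sets $\{x: s_n\le a_n(x)<2s_n \text{ for all } n\}$. The proof of that formula
\cite[Lemma 3.2]{FLWW09} builds a measure, examines the gaps between basic
intervals in three cases, and bounds the mass of a ball in two ranges of
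radii. The later proof in \cite{FMWZ} estimates the gaps and leaves the mass
distribution argument to \cite[Example 4.6]{Fal}. We keep this Cantor set, but
read the numbers $a_n(x)-s_n$ as the digits of a Cantor series. This maps the
set onto an interval, and one inequality between two points then replaces all
of the steps above.

The map is an analogue of Cantor's staircase function. H\"older maps are a
standard tool in the subject: maps between two sets of continued fractions are
used, for instance, in \cite{FMS}, and maps between two Cantor series
expansions are studied in \cite{Man}. I have not seen the present map applied
to this problem.
\end{rem}

\begin{rem}
The upper bound in \cite{FLWW13} has two cases. For $b=1$ it is deduced from
a dimension result of \cite{FLWW09}. For $b>1$, the set is split into
countably many pieces, each piece is covered by unions of cylinders whose
digits are constrained by $\psi$, and the resulting sums are compared with
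Bernoulli measures. We keep the underlying idea that a jump of $\psi$ forces a
good rational approximation. Our cover, however, uses all finite words with no
constraint, so its sum can be computed exactly. It treats all $b\in[1,\infty]$
at once.

Balancing a geometric factor against a power of the zeta function goes back to
Good \cite{Good}; see the account in \cite[Section 1.1]{FMZ}. No novelty is
claimed for that device. For a related simplification, of the upper bound in a
theorem of {\L}uczak, see Shang and Fang \cite{SF}.
\end{rem}

\section{Preliminary}

We write $|U|$ for the diameter of a set $U$, $\mathcal H^s$ for Hausdorff
measure, and $\zeta(t)=\sum_{a\ge1}a^{-t}$ for $t>1$. Put
$$
P_n(x)=a_1(x)\cdots a_n(x),
$$
so that $x\in E(\psi)$ means $\log P_n(x)/\psi(n)\to1$. The last entry of a
finite continued fraction may be any real number $\ge1$. In particular,
$x=[a_1(x),\dots,a_{n-1}(x),a_n(x)+T^n(x)]$.

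Both dimension bounds come from the following familiar identity.

\begin{lem}\label{dist}
Let $n\ge1$, let $a_1,\dots,a_{n-1}\in\N$, and let $u,v\ge1$ be real. For
$1\le k\le n$ put $x_k=[a_k,\dots,a_{n-1},u]$ and $y_k=[a_k,\dots,a_{n-1},v]$,
so that $x_n=1/u$ and $y_n=1/v$. Then
$$
|x_1-y_1|=|u-v|\prod_{k=1}^n x_ky_k .
$$
\end{lem}

\begin{proof}
We have $|x_k-y_k|=x_ky_k\,|1/x_k-1/y_k|$. The last factor equals
$|x_{k+1}-y_{k+1}|$ for $k<n$, and $|u-v|$ for $k=n$.
\end{proof}

The next lemma says that exponential factors do not affect $b$.

\begin{lem}\label{growth}
If $\psi(n)/n\to\infty$ and $\log A_n/\psi(n)\to1$, then for every $K>0$,
$$
\limsup_{n\to\infty}\frac{\log(K^nA_{n+1})}{\log A_n}=b .
$$
\end{lem}

\begin{proof}
The numerator is $(1+o(1))\psi(n+1)$ and the denominator is $(1+o(1))\psi(n)$.
\end{proof}

Finally, let $F\subset\mathbb R$, $f:F\to\mathbb R$ and $\gamma,C>0$. If
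$|f(x)-f(y)|^\gamma\le C|x-y|$ for all $x,y\in F$, then
\begin{equation}\label{holder}
\dim_H f(F)\le\gamma\dim_H F
\end{equation}
\cite[Proposition 2.3]{Fal}. Indeed, a cover $\{U_i\}$ of $F$ yields a cover
of $f(F)$ with $|f(U_i\cap F)|^{\gamma s}\le C^s|U_i|^s$ for every $s>0$.

\section{Proof of Theorem \ref{main}}

Replacing $\psi$ by an equivalent function changes neither $E(\psi)$ nor $b$,
and preserves the condition $\psi(n)/n\to\infty$. We first settle the
nonemptiness criterion, essentially as in \cite{FLWW13}.

\begin{lem}
If $E(\psi)\ne\emptyset$, then $\psi$ is equivalent to a strictly increasing
function $\N\to\N$. If $\psi$ is nondecreasing, then $E(\psi)\ne\emptyset$.
\end{lem}

\begin{proof}
If $x\in E(\psi)$, then $n\mapsto n+\lfloor\log P_n(x)\rfloor$ is strictly
increasing and equivalent to $\psi$.

Now let $\psi$ be nondecreasing. With $\psi(0)=0$ and $S_0=1$, define
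$$
s_n=\big\lfloor 2e^{\psi(n)-\psi(n-1)}\big\rfloor\ge2,\qquad
S_n=s_1\cdots s_n,
$$
and consider the nonempty set
$$
F=\big\{x\in[0,1)\setminus\mathbb Q:\ s_n\le a_n(x)<2s_n
\text{ for all } n\ge1\big\}.
$$
Since $z\le\lfloor 2z\rfloor\le2z$ for $z\ge1$, every $x\in F$ satisfies
$$
e^{\psi(n)}\le S_n\le P_n(x)\le4^ne^{\psi(n)} .
$$
Hence $\log S_n/\psi(n)\to1$ and $F\subset E(\psi)$.
\end{proof}

We may therefore take $\psi$ nondecreasing, with $s_n$, $S_n$ and $F$ as above.

\medskip
$\bullet$ {\sc Lower bound.}
There is nothing to prove if $b=\infty$, so let $b<\tau<\infty$. By Lemma
\ref{growth}, $4^nS_{n+1}\le S_n^\tau$ for all large $n$. Thus there is a
constant $C$ such that
\begin{equation}\label{C}
4^{n+1}S_n\le C\,S_{n-1}^{\tau}\qquad\text{for all } n\ge1 .
\end{equation}
Define $f:F\to[0,1]$ by
$$
f(x)=\sum_{k=1}^\infty\frac{a_k(x)-s_k}{S_k}.
$$
The numerators range freely over $\{0,\dots,s_k-1\}$, so $f(F)\supset[0,1)$.
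Explicitly, $t\in[0,1)$ is obtained from the numerators
$\lfloor S_kt\rfloor-s_k\lfloor S_{k-1}t\rfloor$, for which the $n$-th partial
sum is $\lfloor S_nt\rfloor/S_n$.

Take distinct $x,y\in F$. Let $n$ be the first index at which their partial
quotients differ, and put
$$
d=|a_n(x)-a_n(y)|,\qquad \delta=\frac{d+1}{S_n}.
$$
Since $1\le d\le s_n-1$, we have $\delta\le1/S_{n-1}$. Since
$(s_k-1)/S_k=1/S_{k-1}-1/S_k$, we also have
$$
|f(x)-f(y)|\le\frac d{S_n}+\sum_{k>n}\frac{s_k-1}{S_k}=\delta .
$$
Apply Lemma \ref{dist} with $u=a_n(x)+T^n(x)$ and $v=a_n(y)+T^n(y)$. Here
$x_k,y_k\ge1/(2s_k)$. Moreover $T^n(x),T^n(y)\in(0,1/2)$ because
$s_{n+1}\ge2$, so $|u-v|\ge d-1/2\ge(d+1)/4$. Together with \eqref{C}, this
gives
$$
|x-y|\ \ge\ \frac{d+1}{4^{n+1}S_n^2}
\ \ge\ \frac{\delta}{C\,S_{n-1}^{\tau}}
\ \ge\ \frac{\delta^{1+\tau}}{C}
\ \ge\ \frac{|f(x)-f(y)|^{1+\tau}}{C}.
$$
By \eqref{holder}, $1\le(1+\tau)\dim_HF$. Letting $\tau\downarrow b$, we obtain
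$\dim_HE(\psi)\ge1/(1+b)$.

\medskip
$\bullet$ {\sc Upper bound.}
Let $s>1/(1+b)$. Choose $\tau\in(0,b)$ with $s(1+\tau)>1$, and define $M>1$ by
$M^s=2\zeta(s(1+\tau))$. To each word $(a_1,\dots,a_n)\in\N^n$ attach the
closed interval with centre $[a_1,\dots,a_n]$ and radius
$$
r(a_1,\dots,a_n)=M^{-n}(a_1\cdots a_n)^{-(1+\tau)} .
$$
The sum over all words of length $n$ factorizes:
\begin{equation}\label{sum}
\sum_{(a_1,\dots,a_n)\in\N^n}r(a_1,\dots,a_n)^s
=M^{-ns}\,\zeta(s(1+\tau))^n=2^{-n}.
\end{equation}

Let $x=[a_1,a_2,\dots]\in E(\psi)$. By Lemma \ref{growth} with $A_n=P_n(x)$
and $K=1/M$,
\begin{equation}\label{jump}
P_{n+1}(x)\ge M^nP_n(x)^\tau\qquad\text{for infinitely many } n .
\end{equation}
For such an $n$, apply Lemma \ref{dist} with $u=a_n+T^n(x)$ and $v=a_n$. Since
$x_k,y_k\le1/a_k$ and $T^n(x)\le1/a_{n+1}$, we get
$$
\big|x-[a_1,\dots,a_n]\big|\le\frac1{P_n(x)P_{n+1}(x)}\le r(a_1,\dots,a_n).
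$$
So, for every $N$, the intervals attached to the words of length at least $N$
cover $E(\psi)$. Their diameters are at most $2M^{-N}$, and by \eqref{sum} the
$s$-th powers of these diameters add up to $2^{s+1-N}$. Letting $N\to\infty$
gives $\mathcal H^s(E(\psi))=0$. Hence $\dim_HE(\psi)\le1/(1+b)$, and the
theorem is proved. \hfill$\Box$

\medskip
\noindent{\it Final remark.}
The by-product stated in \cite[Remark 2]{FLWW13} also follows. Let $q_n(x)$ be
the denominator of $[a_1(x),\dots,a_n(x)]$. For $\beta>0$, let $J_\beta^*$ be
the set of irrational $x\in[0,1)$ such that $\log q_n(x)/n\to\infty$ and
$a_{n+1}(x)\ge q_n(x)^\beta$ infinitely often. The recursion
$q_n=a_nq_{n-1}+q_{n-2}$ gives $P_n\le q_n\le2^nP_n$.

If $x\in J^*_\beta$, then $\log P_n(x)/n\to\infty$, and
$P_{n+1}(x)\ge P_n(x)^{1+\beta}$ infinitely often. So \eqref{jump} holds for
all $\tau<1+\beta$ and all $M>1$, and the cover above gives
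$\dim_HJ_\beta^*\le1/(2+\beta)$. In the other direction, take $b>1+\beta$ and
$\psi(n)=\lceil b^n\rceil$. On $E(\psi)$ we have $\log q_n/n\to\infty$ and
$\log a_{n+1}/\log q_n\to b-1>\beta$, so $E(\psi)\subset J^*_\beta$. Letting
$b\downarrow1+\beta$ in Theorem \ref{main} yields
$\dim_HJ_\beta^*=1/(2+\beta)$.

\end{document}
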